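\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\id}{id}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CH}{\widetilde{Ham}}
\newcommand{\w}{\omega}
\newcommand{\z}{\zeta}

\begin{document}

\title{Quasi-states, quasi-morphisms, and reduction without a local model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Borman's theorem on the reduction of symplectic quasi-states and stable quasi-morphisms at a superheavy level set. The reduced functionals are evaluated on arbitrary extensions of functions from the level set, so no normal form for its neighborhood is needed. The proof for quasi-states rests on one explicit cutoff function, and the proof for quasi-morphisms on the variation of constants formula.
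\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Background and statement of the theorem}

Entov and Polterovich \cite{EP03, EP06, EP09} used Floer theory to produce quasi-states and quasi-morphisms on symplectic manifolds, and showed that these detect non-displaceable sets. Borman \cite{Bor12, Bor13} found that both can be carried to a symplectic quotient with no further Floer theory. His proof in \cite{Bor13} extends functions from the quotient to the ambient manifold by a special operator, built from a normal form near the level set. Borman and Zapolsky \cite{BZ15} later proved a contact analogue for quasi-morphisms in which every extension is allowed. Here we prove all of Borman's theorem with arbitrary extensions, including the part about abstract quasi-states. Section~\ref{s: relation} compares the arguments and records what is borrowed.

Let $(M^{2n},\w)$ be a closed symplectic manifold. A \emph{symplectic quasi-state} is a monotone functional $\z: C^\infty(M)\to\R$ with $\z(1)=1$ that is \emph{quasi-linear}: $\z(F+aG)=\z(F)+a\z(G)$ whenever $\{F,G\}=0$ and $a\in\R$. It may have the following further properties.
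\begin{itemize}
\item[(1)] \emph{$Ham$-invariance}: $\z(F\circ g)=\z(F)$ for every $g\in Ham(M)$.
\item[(2)] \emph{Vanishing}: $\z$ is zero on functions with stably displaceable support.
\item[(3)] \emph{PB-inequality} \cite{EPZ07}: for some constant $C$ and all $F,G$,
\[
\abs{\z(F+G)-\z(F)-\z(G)}\le C\sqrt{\norm{\{F,G\}}}.
\]
\end{itemize}
Here $\norm{\cdot}$ is the uniform norm, and $X$ is \emph{stably displaceable} if a compactly supported Hamiltonian isotopy of $M\times T^*S^1$ moves $X\times S^1$ off its closure. A closed set $X$ is \emph{superheavy} for $\z$ if $\min_X F\le\z(F)\le\max_X F$ for all $F$.

A real function $\mu$ on a group is a \emph{homogeneous quasi-morphism} if $\mu(g^j)=j\mu(g)$ for all integers $j$ and its \emph{defect} $\sup_{g,h}\abs{\mu(gh)-\mu(g)-\mu(h)}$ is finite. Write $\phi_F$ for the element of the universal cover $\CH(M)$ generated by a Hamiltonian $F:M\times[0,1]\to\R$, and call $F$ \emph{normalized} if each $F_t$ has mean zero. A homogeneous quasi-morphism $\mu$ on $\CH(M)$ is \emph{stable} if
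\begin{equation}\label{e: stable}
\int_0^1\min_M(F_t-G_t)\,dt\le\frac{\mu(\phi_G)-\mu(\phi_F)}{\vol(M)}\le\int_0^1\max_M(F_t-G_t)\,dt
\end{equation}
for all normalized $F,G$, where $\vol(M)=\int_M\w^n$. For any Hamiltonian $F$, normalized or not, put
\begin{equation}\label{e: c}
c_\mu(F)=m(F)-\frac{\mu(\phi_F)}{\vol(M)},\qquad\text{where}\quad m(F)=\frac1{\vol(M)}\int_0^1\!\!\int_M F_t\,\w^n\,dt.
\end{equation}
In this notation the \emph{Calabi property} says that $c_\mu(F)=0$ whenever $F$ is supported in $U\times[0,1]$ with $U$ open and stably displaceable. The quasi-state $\z_\mu$ associated to a stable $\mu$ is the restriction of $c_\mu$ to time-independent functions.

\subsubsection{The reduction theorem}

Let $(W,\w)$ be a closed symplectic manifold and let $0$ be a regular value of a smooth map $\Phi=(\Phi_1,\dots,\Phi_k):W\to\R^k$. Assume that along $Z=\Phi^{-1}(0)$ the $\Phi_i$ Poisson commute and generate a free $\T^k$-action. Denote by $\rho:Z\to(M,\bar\w)$ the projection to the reduced space $M=Z/\T^k$, so that
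\begin{equation}\label{e: reduction}
\rho^*\bar\w=\w|_Z\qquad\text{and}\qquad (TZ)^\w=\ker\rho_*.
\end{equation}
We call a smooth function $H$ on $W$ a \emph{lift} of a smooth function $F$ on $M$ if
\[
H|_Z=F\circ\rho.
\]
For time-dependent functions this is required at each time. No condition is imposed away from $Z$.

\begin{theorem}[{Borman \cite[Theorem 1.1]{Bor13}}]\label{t: main}\hfill
\begin{itemize}
\item[(A)] Let $\z$ be a symplectic quasi-state on $W$ that satisfies the PB-inequality and for which $Z$ is superheavy. Then
\[
\bar\z(F)=\z(H),\qquad\text{$H$ any lift of $F$},
\]
is a well-defined symplectic quasi-state on $M$, satisfying the PB-inequality with the same constant. Each of $Ham$-invariance and vanishing holds for $\bar\z$ if it holds for $\z$. The map $\rho$ takes $\z$-superheavy subsets of $Z$ to $\bar\z$-superheavy sets.

\item[(B)] Let $\mu$ be a stable homogeneous quasi-morphism on $\CH(W)$ such that $Z$ is superheavy for $\z_\mu$. Then there is a unique stable homogeneous quasi-morphism $\bar\mu$ on $\CH(M)$ with
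\begin{equation}\label{e: barmu}
c_{\bar\mu}(F)=c_\mu(H),\qquad\text{$H$ any lift of $F$}.
\end{equation}
The Calabi property holds for $\bar\mu$ if it holds for $\mu$.
\end{itemize}
\end{theorem}

For normalized $F$ and $H$, equation \eqref{e: barmu} reads $\bar\mu(\phi_F)=\frac{\vol(M)}{\vol(W)}\mu(\phi_H)$. Borman's definitions are these formulas for one particular lift, so $\bar\z$ and $\bar\mu$ coincide with his.

\subsection{Notation and conventions}\label{s: conventions}

Our signs are $\w(\sgrad F,\cdot)=-dF$ and $\{F,G\}=dF(\sgrad G)$. The flows of $F,G,H,K$ are written $f_t,g_t,h_t,k_t$. As usual $W$ and $M$ are connected, and as in \cite{Bor13} we identify smooth paths in $Ham$ starting at the identity with normalized Hamiltonians.

The set $\cG(M)$ of \emph{all} Hamiltonians $M\times[0,1]\to\R$ is a group, with product and inverse
\begin{equation}\label{e: product}
(F\#G)_t=F_t+G_t\circ f_t^{-1},\qquad (F^{\#(-1)})_t=-F_t\circ f_t.
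\end{equation}
The normalized Hamiltonians form a subgroup. Both $F\mapsto\phi_F$ and $m$ are homomorphisms, so for any homogeneous quasi-morphism $\mu$ on $\CH(M)$ the function $c_\mu$ is a homogeneous quasi-morphism on $\cG(M)$. For a function $a$ of time alone, \eqref{e: c} gives
\begin{equation}\label{e: shift}
c_\mu(F+a)=c_\mu(F)+\int_0^1a(t)\,dt.
\end{equation}
It follows that
\begin{equation}\label{e: monotone}
\text{$\mu$ is stable if and only if $c_\mu$ is monotone.}
\end{equation}
Indeed, the middle term of \eqref{e: stable} is $c_\mu(F)-c_\mu(G)$. In this form \eqref{e: stable} extends by \eqref{e: shift} to all $F,G$, and it then implies monotonicity. Conversely, if $c_\mu$ is monotone, then $c_\mu(F)-c_\mu(G)\le\int_0^1a\,dt$ for every smooth $a(t)\ge\max_M(F_t-G_t)$. The infimum over $a$ is the upper bound in \eqref{e: stable}, and exchanging $F$ and $G$ gives the lower bound.

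\section{Proving Theorem~\ref{t: main}}

Lifts exist. Take a tubular neighborhood of $Z$ with projection $\pi$ onto $Z$, and a smooth function $\beta\ge0$ supported in it with $\beta|_Z=1$. Then
\[
EF=\beta\cdot(F\circ\rho\circ\pi)
\]
is a lift of $F$. The map $E$ is linear, preserves order, and takes smooth families to smooth families.

We use three lemmas, all proved in Section~\ref{s: lemmas}. The first collects standard facts about reduction.

\begin{lemma}\label{l: lifts}\hfill
\begin{itemize}
\item[(i)] Let $H,K$ lift $F,G$. Then $\sgrad H$ is tangent to $Z$, and $\rho\circ h_t=f_t\circ\rho$ on $Z$. Moreover $\{H,K\}$ lifts $\{F,G\}$, and $K\circ h_t^{\pm1}$ lifts $G\circ f_t^{\pm1}$.
\item[(ii)] For each compact stably displaceable $X\subset M$ there is an open stably displaceable $U\subset W$ such that every function or Hamiltonian supported in $X$ has a lift supported in $U$.
\end{itemize}
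\end{lemma}

\subsection{Theorem~\ref{t: main} for quasi-states}

The main point is that the PB-inequality localizes to $Z$ as soon as the flows involved preserve $Z$. They need not preserve any nearby level set.

\begin{lemma}\label{l: PB}
Let $\z$ be as in Theorem~\ref{t: main}(A), with constant $C$. If $H,K\in C^\infty(W)$ have Hamiltonian vector fields tangent to $Z$, then
\[
\abs{\z(H+K)-\z(H)-\z(K)}\le C\sqrt{\max\nolimits_Z\abs{\{H,K\}}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t: main}(A)]
By Lemmas~\ref{l: lifts}(i) and \ref{l: PB}, any lifts $H,K$ of $F,G\in C^\infty(M)$ satisfy
\begin{equation}\label{e: PB lifts}
\abs{\z(H+K)-\z(H)-\z(K)}\le C\sqrt{\norm{\{F,G\}}}.
\end{equation}
Take $G=0$, so that $K$ is any function vanishing on $Z$. Then $\z(K)=0$ by superheaviness, and \eqref{e: PB lifts} gives $\z(H+K)=\z(H)$. Thus $\bar\z$ is well defined.

Now \eqref{e: PB lifts} is the PB-inequality for $\bar\z$. Together with $\bar\z(aF)=\z(aH)=a\bar\z(F)$ it gives quasi-linearity. We have $\bar\z(1)=1$ because $1$ lifts $1$, and $\bar\z=\z\circ E$ is monotone.

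If $K$ lifts a time-dependent $G$, then $H\circ k_1$ lifts $F\circ g_1$, so $Ham$-invariance is inherited. Vanishing is inherited by Lemma~\ref{l: lifts}(ii) with $X=\supp F$. Finally, for $Y\subset Z$ we have $H(Y)=F(\rho(Y))$, so $\rho(Y)$ is superheavy when $Y$ is.
\end{proof}

\subsection{Theorem~\ref{t: main} for quasi-morphisms}\label{s: qm}

We will treat all lifts together as a group that maps onto $\CH(M)$, and check that $c_\mu$ vanishes on the kernel. The check uses a classical formula.

\begin{lemma}\label{l: variation}
Let $H^s$, $s\in[0,1]$, be a smooth family of Hamiltonians on a closed symplectic manifold, with flows $h^s_t$ and with $H^0=0$. Then the path $s\mapsto h^s_1$ is generated by
\begin{equation}\label{e: V}
V^H_s=\int_0^1(\partial_sH^s_t)\circ h^s_t\circ(h^s_1)^{-1}\,dt.
\end{equation}
Viewed as a Hamiltonian with time variable $s$, it satisfies $\phi_{V^H}=\phi_{H^1}$ and $m(V^H)=m(H^1)$.
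\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t: main}(B)]
Let $\Gamma\subset\cG(W)$ be the set of all lifts $H$ of normalized Hamiltonians $F$ on $M$. Each $H$ determines its $F$. By Lemma~\ref{l: lifts}(i) and \eqref{e: product}, $\Gamma$ is a subgroup and
\[
p:\Gamma\to\CH(M),\qquad p(H)=\phi_F,
\]
is a surjective homomorphism.

\emph{We claim that $c_\mu$ vanishes on $\ker p$.} Let $H\in\ker p$ lift $F$. Since $F$ generates a contractible loop, there is a smooth family of normalized Hamiltonians $F^s$ with $F^0=0$, $F^1=F$ and $f^s_1=\id$ for all $s$. The family
\[
H^s=EF^s+s(H-EF)
\]
lifts $F^s$ and joins $0$ to $H$. By Lemma~\ref{l: lifts}(i), the integrand of \eqref{e: V} lifts the corresponding integrand for $F^s$, so $V^H$ lifts $V^F$. But $V^F$ is normalized by \eqref{e: V}, and it generates the constant path $s\mapsto f^s_1$. Hence $V^F=0$, that is, $V^H$ vanishes on $Z$.

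Given $\epsilon>0$, compactness now provides $N$ such that $\abs{V^H_s}\le P:=\epsilon+N\abs{\Phi}^2$ for all $s$. By \eqref{e: monotone} and superheaviness,
\[
-\epsilon=\z_\mu(-P)\le c_\mu(V^H)\le\z_\mu(P)=\epsilon.
\]
Since $c_\mu(H)=c_\mu(V^H)$ by Lemma~\ref{l: variation}, the claim follows.

If $p(H)=p(K)$, then $H^{\#(-j)}\#K^{\#j}\in\ker p$ for every $j\ge1$. So $j\abs{c_\mu(K)-c_\mu(H)}$ is at most the defect of $c_\mu$, which forces $c_\mu(H)=c_\mu(K)$. We may therefore define
\[
\bar\mu(p(H))=-\vol(M)\,c_\mu(H)\qquad\text{for }H\in\Gamma.
\]
This is a homogeneous quasi-morphism because $c_\mu$ is one and $p$ is a surjective homomorphism.

The definition is equivalent to \eqref{e: barmu} for normalized $F$, which gives uniqueness, and \eqref{e: shift} extends \eqref{e: barmu} to all $F$. In particular $c_{\bar\mu}=c_\mu\circ E$ is monotone, so $\bar\mu$ is stable by \eqref{e: monotone}. The Calabi property is inherited by \eqref{e: barmu} and Lemma~\ref{l: lifts}(ii), with $X$ the projection of $\supp F$ to $M$.
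\end{proof}

\subsection{Proofs of Lemmas~\ref{l: lifts}--\ref{l: variation}}\label{s: lemmas}

\begin{proof}[Proof of Lemma~\ref{l: lifts}]
(i) At $z\in Z$ choose $w\in T_zZ$ with $\rho_*w=\sgrad F$. For every $v\in T_zZ$,
\[
\w(w,v)=\bar\w(\sgrad F,\rho_*v)=-dF(\rho_*v)=-dH(v)=\w(\sgrad H,v).
\]
By \eqref{e: reduction}, $\sgrad H-w$ lies in $\ker\rho_*\subset T_zZ$. Thus $\sgrad H$ is tangent to $Z$ and projects to $\sgrad F$, which gives the statements about flows. Applying this to $K$, we get $\{H,K\}|_Z=dF(\rho_*\sgrad K)=\{F,G\}\circ\rho$.

(ii) Let $G$ be a compactly supported Hamiltonian on $M\times T^*S^1$ such that $g_1$ displaces $X\times S^1$. Treating the point of $T^*S^1$ as a parameter, form the compactly supported Hamiltonian $K=EG$ on $W\times T^*S^1$. The map $\rho\times\id$ on $Z\times T^*S^1$ also satisfies \eqref{e: reduction}, so by the proof of (i), $k_1$ displaces the compact set $\rho^{-1}(X)\times S^1$. It therefore displaces $\overline U\times S^1$ for some open $U\supset\rho^{-1}(X)$. If $F$ is supported in $X$, multiply $EF$ by a cutoff function that is supported in $U$ and equals $1$ on $\rho^{-1}(X)$. This does not change $EF$ on $Z$.
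\end{proof}

\begin{proof}[Proof of Lemma~\ref{l: PB}]
Put $u=\abs{\Phi}^2$ and
\[
\theta_j=(1+j^ju)^{-1/j},\qquad j=1,2,\dots
\]
Then $0<\theta_j\le1$ and $\theta_j|_Z=1$. Off $Z$ we have $\theta_j\le u^{-1/j}/j$, so $\theta_j\to0$ uniformly on compact subsets of $W\setminus Z$.

Let $L$ be any of $H$, $K$, $H+K$. By tangency, each function $\{\Phi_i,L\}$ vanishes on the regular level set $Z$, and so is bounded on the compact manifold $W$ by a multiple of $\abs{\Phi}$. Hence $\{u,L\}=2\sum_i\Phi_i\{\Phi_i,L\}$ satisfies $\abs{\{u,L\}}\le Au$ for some constant $A$, and
\begin{equation}\label{e: cutoff}
\abs{\{\theta_j,L\}}=\frac{\theta_j}{j}\cdot\frac{j^j\abs{\{u,L\}}}{1+j^ju}\le\frac Aj.
\end{equation}

Split $L=\theta_jL+(1-\theta_j)L$. The second summand vanishes on $Z$, so $\z$ is zero on it. The bracket of the two summands is $L\{\theta_j,L\}$, which tends to $0$ uniformly by \eqref{e: cutoff}. The PB-inequality therefore gives
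\[
\z(\theta_jL)\to\z(L).
\]
By the Leibniz rule,
\[
\{\theta_jH,\theta_jK\}=\theta_j^2\{H,K\}+\theta_jH\{\theta_j,K\}-\theta_jK\{\theta_j,H\}.
\]
The last two terms tend to $0$ uniformly by \eqref{e: cutoff}, and the norm of the first tends to $\max_Z\abs{\{H,K\}}$. Now apply the PB-inequality to $\theta_jH$ and $\theta_jK$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l: variation}]
Differentiate $\partial_th^s_t=(\sgrad H^s_t)\circ h^s_t$ with respect to $s$. This is an inhomogeneous linear ODE for $\partial_sh^s_t$ with initial value $0$, and variation of constants gives
\[
(\partial_sh^s_1)\circ(h^s_1)^{-1}=\int_0^1\big(h^s_1\circ(h^s_t)^{-1}\big)_*\sgrad(\partial_sH^s_t)\,dt.
\]
Since $g_*\sgrad L=\sgrad(L\circ g^{-1})$ for a symplectomorphism $g$, the right side is $\sgrad V^H_s$.

The map $(s,t)\mapsto h^s_t$ equals $\id$ on the sides $s=0$ and $t=0$ of the unit square. Its other two sides are therefore homotopic with fixed endpoints, which means $\phi_{V^H}=\phi_{H^1}$. Finally, the flows preserve volume, so $m(V^H)=\int_0^1\partial_s\,m(H^s)\,ds=m(H^1)$.
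\end{proof}

\subsection{The relation between this proof and those in \cite{Bor13} and \cite{BZ15}}\label{s: relation}

Several ideas above come from earlier work. Defining the reduction by an arbitrary extension is due to Borman and Zapolsky \cite[Theorem 1.8]{BZ15}, and Section~\ref{s: qm} is a Hamiltonian form of their approach. Their theorem starts from a monotone quasi-morphism on the universal cover of a contactomorphism group, so it contains neither half of Theorem~\ref{t: main}. The inequality in Lemma~\ref{l: PB}, and the plan of proving it with shrinking cutoffs, appear in \cite[Lemma 2.2]{Bor13} for functions that commute with $\Phi$ everywhere. The comparison with time-independent Hamiltonians is used in \cite[Proposition 1.7]{Bor13}, and the descent of a homogeneous quasi-morphism to a quotient group is standard; see \cite[Lemma 18]{Bor12}. For the vanishing of $V^F$ along a family of loops, compare \cite[Section 6.1]{Pol01}. The functions $\theta_j$ are a variant of the logarithmic cutoffs common in analysis.

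Four parts of the proof in \cite{Bor13} are no longer needed.
\begin{itemize}
\item[(1)] \emph{The local model.} Connection forms and the coisotropic neighborhood theorem are used there to extend the torus action near $Z$, so that lifts commute exactly with cutoff functions. Estimate \eqref{e: cutoff}, the main new step here, shows that every lift commutes asymptotically with $\theta_j$. This is what makes arbitrary extensions usable for a quasi-state that is not assumed to come from a quasi-morphism.

\item[(2)] \emph{Keeping track of normalization.} Working with $c_\mu$ on all Hamiltonians removes the fiber integration showing that the extension preserves mean zero. It also removes the separate argument that recovers the Calabi property from the vanishing property.

\item[(3)] \emph{Pulling back by a map that is not a homomorphism.} One fixed extension operator produces error terms for products and for powers. With the homomorphism $p$, independence of the lift, homotopy invariance, homogeneity and the defect bound all follow from the single claim about $\ker p$.

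\item[(4)] \emph{Comparing homotopies through a PDE.} The homotopies in $M$ and $W$ are compared there by Banyaga's equation \cite{Ban78} and the method of characteristics. Formula \eqref{e: V} is the integrated form of that equation, and it visibly takes lifts to lifts.
\end{itemize}

\end{document}
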